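\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hl}{\hat{\lambda}}
\newcommand{\KL}{D_{\mathrm{KL}}}

\begin{document}

\title{A Short Proof of the Rate-Distortion-Perception Tradeoff for Gaussian Vector Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Qian \emph{et al.} that determines the rate-distortion-perception (RDP) function of a Gaussian vector source under squared error. One argument covers both the Kullback-Leibler (KL) divergence and the Wasserstein-2 distance as perception metrics. We regress each principal component of the source on the matching component of an arbitrary reconstruction. The resulting second moments bound the rate, the distortion and the perception loss directly. This yields the finite-dimensional formula and the optimality of Gaussian reconstruction in one step, without matrix inequalities or optimal transport plans. We then solve the finite-dimensional problem by the arithmetic-geometric mean inequality, weighted by the regression slope. The optimal slope is the root of a monotone scalar equation. That equation shows, with no boundary analysis, that every component receives a positive rate when both constraints are active.
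\end{abstract}

\section{Introduction}

The rate-distortion-perception (RDP) function of Blau and Michaeli \cite{BM} is the least rate at which a source can be described when the reconstruction must be close to it both sample by sample and in distribution. Theis and Wagner \cite{TW} prove a coding theorem for this function, and Zhang \emph{et al.} \cite{Zhang} evaluate it for scalar Gaussian sources. A recent survey is \cite{CK}.

Qian \emph{et al.} \cite{Qian} (see also \cite{Thesis}) determine the RDP function of a Gaussian vector source under squared error, with the Kullback-Leibler (KL) divergence or the Wasserstein-2 distance as the perception metric. Their result has two parts. The \emph{formula} \cite[Ths.~2, 3, 5]{Qian} says that Gaussian reconstructions are optimal and expresses the RDP function as a program with two variables per component. The \emph{solution} \cite[Ths.~4, 6]{Qian} gives the minimizer of this program. It is a generalized reverse water-filling in which no component is left uncoded if both constraints are active.

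To prove the formula, \cite{Qian} first replaces the reconstruction, and for the Wasserstein-2 distance also an optimal coupling, by a Gaussian one with the same covariance matrix. A second stage separates the components, using Hadamard's inequality for one metric and tensorization for the other. To obtain the solution, it excludes the boundary of the domain, where the derivatives are infinite, by perturbation arguments. It then solves the Karush-Kuhn-Tucker (KKT) system for each metric.

Parts of the result have other proofs. Serra \emph{et al.} \cite{Serra} show that among jointly Gaussian reconstructions it suffices to work in the eigenbasis of the source. They compute the optimum by alternating minimization, and in closed form under perfect perception. Qu \emph{et al.} \cite[Th.~3]{Qu} obtain the Wasserstein-2 formula as a special case of a result on limited common randomness. They pass to the conditional mean of the source by means of the distortion-perception theorem of Freirich \emph{et al.} \cite{Freirich}, which is specific to that metric. Later work on the Wasserstein-2 problem includes \cite{Zou,Wang}.

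This paper proves both parts, for both metrics, from the regression of a source component $Z_\ell$ on the reconstruction component $\hat Z_\ell$ alone. If $\theta_\ell$ is the slope, the source variance $\lambda_\ell$ splits as
\begin{equation}\label{eq:balance}
\lambda_\ell=\theta_\ell^2\hl_\ell+\gamma_\ell ,
\end{equation}
where $\hl_\ell$ and $\gamma_\ell$ are the second moments of $\hat Z_\ell$ and of the residual. These two moments are already a feasible point of the program, even if the reconstruction is non-Gaussian, biased or correlated across components. The formula therefore needs neither the Gaussian replacement of \cite{Qian} nor the transport theorem used in \cite{Qu}. For the solution, the arithmetic-geometric mean (AM-GM) inequality with weight $\theta_\ell$ separates $\gamma_\ell$ from $\hl_\ell$ in the Lagrangian, and \eqref{eq:balance} is its equality condition. The bound holds on the whole domain, so it replaces the perturbation arguments as well as the KKT systems.

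The results proved here are those of \cite{Qian}; our contribution is the shorter route, whose individual tools are standard. Bounding mutual information through the entropy of a linear residual is a variant of the classical Gaussian converse \cite[Sec.~10.3]{Cover}, and it appears in the proof of \cite[Th.~2]{Qu}, the closest earlier argument that we know. Our Wasserstein-2 bound is an elementary relative of Gelbrich's \cite{Gelbrich}. The Gaussian test channel is that of \cite{Qian}, where $\theta_\ell$ also occurs, as a substitution in the Wasserstein-2 KKT system.

Section~\ref{sec:model} sets up the model and states the tools, and Section~\ref{sec:classical} recalls classical reverse water-filling. Section~\ref{sec:rdp} states the formula, the solution and the case of perfect perception. Their proofs are in the appendices.

Notation: Logarithms are natural, and sums over $\ell$ run from $1$ to $L$. We write $I(\cdot\,;\cdot)$ for mutual information and $h(\cdot)$ for differential entropy, with $h(U)=-\infty$ if $U$ has no density.

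\section{System Model and Preliminaries}\label{sec:model}

The source is $X\sim\mathcal N(0,\Sigma_X)$ on $\mathbb R^L$, where $\Sigma_X=\Theta^T\mathrm{diag}(\lambda_1,\ldots,\lambda_L)\Theta$ with $\Theta$ orthogonal and all $\lambda_\ell>0$. A reconstruction is any random vector $\hat X$ in $\mathbb R^L$ jointly distributed with $X$. Its perception loss $\phi(P_X,P_{\hat X})$ is either $\KL(P_{\hat X}\|P_X)$ or
\begin{equation}
W_2^2(P_X,P_{\hat X})=\inf\big\{\E\|U-\hat U\|^2:\ U\sim P_X,\ \hat U\sim P_{\hat X}\big\}.
\end{equation}

\begin{definition}[Information RDP Function]
For $0\le D<\infty$ and $0\le P\le\infty$,
\begin{equation}
R(D,P)=\inf\big\{I(X;\hat X):\ \E\|X-\hat X\|^2\le D,\ \phi(P_X,P_{\hat X})\le P\big\}.
\end{equation}
\end{definition}

The operational meaning of $R(D,P)$ comes from the general coding theorem in \cite{TW} and plays no role below. Put $Z=\Theta X$ and $\hat Z=\Theta\hat X$. The rotation preserves mutual information, squared error and both perception metrics, and the components $Z_\ell\sim\mathcal N(0,\lambda_\ell)$ are independent.

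We use two textbook facts. First, every random vector $U$ in $\mathbb R^L$ with finite second moments satisfies
\begin{equation}\label{eq:maxent}
h(U)\le\frac12\sum_\ell\log\big(2\pi e\,\E[U_\ell^2]\big),
\end{equation}
with equality for independent zero-mean Gaussian components. This is the inequality $\KL\big(P_U\|\mathcal N(0,\mathrm{diag}(\E[U_\ell^2]))\big)\ge0$ written out; if some $\E[U_\ell^2]$ is zero, both sides are $-\infty$. The second fact is needed only for the solution.

\begin{proposition}[Lagrange Multipliers {\cite[Sec.~8.3, Th.~1]{Luenberger}}]\label{prop:lagrange}
Let $f,g_1,g_2$ be real-valued convex functions on a convex set $\Omega$, with $g_1$ and $g_2$ both negative at some point. If $m=\inf\{f:g_1\le0,\ g_2\le0\}$ is finite, then there are $\nu_1,\nu_2\ge0$ such that $f+\nu_1g_1+\nu_2g_2\ge m$ on $\Omega$.
\end{proposition}

\section{Traditional Reverse Water-Filling}\label{sec:classical}

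For $P=\infty$, the distortion is shared among the components by the following rule. We include its proof because we need the uniqueness.

\begin{theorem}[cf.\ {\cite[Th.~10.3.3]{Cover}}]\label{thm:classical}
Let $0<D<\sum_\ell\lambda_\ell$, and let the water level $w$ solve $\sum_\ell\min\{w,\lambda_\ell\}=D$. Then $\bar\gamma_\ell=\min\{w,\lambda_\ell\}$ is the unique minimizer of $\frac12\sum_\ell\log(\lambda_\ell/\gamma_\ell)$ subject to $0<\gamma_\ell\le\lambda_\ell$ and $\sum_\ell\gamma_\ell\le D$.
\end{theorem}
\begin{IEEEproof}
We have $\log(\gamma_\ell/\bar\gamma_\ell)\le(\gamma_\ell-\bar\gamma_\ell)/\bar\gamma_\ell\le(\gamma_\ell-\bar\gamma_\ell)/w$. The first step is strict unless $\gamma_\ell=\bar\gamma_\ell$, and the second holds because either $\bar\gamma_\ell=w$ or $\gamma_\ell\le\bar\gamma_\ell<w$. The right-hand sides sum to at most zero.
\end{IEEEproof}

Components with $\lambda_\ell\le w$ thus receive no rate.

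\section{Rate-Distortion-Perception Function}\label{sec:rdp}

\subsection{Optimality of Gaussian Reconstruction}

An \emph{allocation} is a list $a=(\gamma_\ell,\hl_\ell)_{\ell=1}^L$ with $0<\gamma_\ell\le\lambda_\ell$ and $\hl_\ell\ge0$. Its rate, distortion and perception loss are defined as
\begin{equation}
r(a)=\frac12\sum_\ell\log\frac{\lambda_\ell}{\gamma_\ell},\qquad
d(a)=\sum_\ell D_\ell(\gamma_\ell,\hl_\ell),\qquad
p(a)=\sum_\ell P_\ell(\hl_\ell),
\end{equation}
where
\begin{align}
D_\ell(\gamma,\hl)&=\lambda_\ell-2\sqrt{\hl(\lambda_\ell-\gamma)}+\hl
=\gamma+\Big(\sqrt{\lambda_\ell-\gamma}-\sqrt{\hl}\Big)^2,\label{eq:Dl}\\
P_\ell(\hl)&=
\begin{cases}
\dfrac12\Big(\dfrac{\hl}{\lambda_\ell}-1+\log\dfrac{\lambda_\ell}{\hl}\Big)&\text{(KL)},\\[2ex]
\big(\sqrt{\lambda_\ell}-\sqrt{\hl}\big)^2&\text{(Wasserstein-2)}.
\end{cases}
\end{align}
In the KL case $P_\ell(0)=\infty$.

\begin{theorem}\label{thm:gaussian}
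For either perception metric and every reconstruction $\hat X$ with finite distortion and finite $I(X;\hat X)$, there is an allocation $a$ such that
\begin{equation}\label{eq:three}
I(X;\hat X)\ge r(a),\qquad \E\|X-\hat X\|^2\ge d(a),\qquad \phi(P_X,P_{\hat X})\ge p(a).
\end{equation}
Conversely, for every allocation $a$, some zero-mean $\hat X$ jointly Gaussian with $X$ satisfies the three reverse inequalities.
\end{theorem}
\begin{IEEEproof}
Given in Appendix~\ref{app:formula}.
\end{IEEEproof}

Applying the two halves in turn shows that zero-mean jointly Gaussian reconstructions suffice, which is \cite[Th.~2]{Qian}.

\subsection{RDP Function with Either Perception Metric}

Theorem~\ref{thm:gaussian} lets us minimize over allocations in place of reconstructions. This gives \cite[Ths.~3 and 5]{Qian}.

\begin{theorem}\label{thm:formula}
For either perception metric, all $D>0$ and all $0\le P\le\infty$,
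\begin{equation}\label{eq:program}
R(D,P)=\min\big\{r(a):\ a\text{ is an allocation},\ d(a)\le D,\ p(a)\le P\big\}.
\end{equation}
For $D=0$ the program is infeasible and $R(0,P)=\infty$.
\end{theorem}
\begin{IEEEproof}
Given in Appendix~\ref{app:formula}.
\end{IEEEproof}

\subsection{Generalized Reverse Water-Filling with Either Perception Metric}

We first write down the candidate solution. Fix $\nu_1,\nu_2>0$. For $0\le\theta\le1$, the strictly convex function $\hl\mapsto\nu_1(1-\theta)\hl+\nu_2P_\ell(\hl)$ has zero derivative, and hence its unique minimum, at
\begin{equation}\label{eq:u}
u_\ell(\theta)=
\begin{cases}
\lambda_\ell\big(1+2\lambda_\ell(1-\theta)\nu_1/\nu_2\big)^{-1}&\text{(KL)},\\[0.5ex]
\lambda_\ell\big(1+(1-\theta)\nu_1/\nu_2\big)^{-2}&\text{(Wasserstein-2)}.
\end{cases}
\end{equation}
Consider the equation
\begin{equation}\label{eq:slope}
\theta^2u_\ell(\theta)+\frac{\theta}{2\nu_1}=\lambda_\ell .
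\end{equation}
On $[0,1]$ its left side increases strictly and continuously from $0$ to $\lambda_\ell+1/(2\nu_1)$, so there is exactly one root $\theta_\ell\in(0,1)$. Define $a^*=(\gamma_\ell^*,\hl_\ell^*)_{\ell=1}^L$ by
\begin{equation}\label{eq:star}
\gamma_\ell^*=\frac{\theta_\ell}{2\nu_1},\qquad \hl_\ell^*=u_\ell(\theta_\ell).
\end{equation}
Then \eqref{eq:slope} takes the form \eqref{eq:balance}:
\begin{equation}\label{eq:positive}
\lambda_\ell-\gamma_\ell^*=\theta_\ell^2\hl_\ell^*>0 .
\end{equation}
Hence $a^*$ is an allocation, and \emph{it gives every component a positive rate}. After division by $\lambda_\ell$, the left side of \eqref{eq:slope} is strictly decreasing in $\lambda_\ell$. So a larger eigenvalue has a strictly larger $\theta_\ell$ and a strictly higher water level $\gamma_\ell^*$.

Call a constraint in \eqref{eq:program} \emph{active} if deleting it lowers the minimum. Since the minimum is attained, this agrees with the definition in \cite{Qian}. The pair $(D,P)$ is strictly feasible exactly when $D,P>0$, as one sees by taking $\hl_\ell=\lambda_\ell$ and $\gamma_\ell$ small. The next theorem is \cite[Ths.~4 and 6]{Qian}.

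\begin{theorem}\label{thm:solution}
Let $D,P>0$. For either perception metric, the minimizers in \eqref{eq:program} are as follows.
\begin{enumerate}
\item With both constraints active, the unique minimizer is $a^*$, for some $\nu_1,\nu_2>0$ such that
\begin{equation}\label{eq:tight}
d(a^*)=D,\qquad p(a^*)=P.
\end{equation}
In particular, all rates are positive. Any $\nu_1,\nu_2>0$ that satisfy \eqref{eq:tight} yield this minimizer.
\item With only the distortion constraint active, $D<\sum_\ell\lambda_\ell$, and the unique minimizer is $\gamma_\ell=\min\{w,\lambda_\ell\}$, $\hl_\ell=\lambda_\ell-\gamma_\ell$, where $w$ is the water level of Theorem~\ref{thm:classical}.
\item With the distortion constraint inactive, all rates are zero. The minimizers are the allocations with $\gamma_\ell=\lambda_\ell$ for all $\ell$, $\sum_\ell(\lambda_\ell+\hl_\ell)\le D$ and $\sum_\ell P_\ell(\hl_\ell)\le P$.
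\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Given in Appendix~\ref{app:solution}.
\end{IEEEproof}

The expressions printed in \cite{Qian} are rearrangements of \eqref{eq:slope} and \eqref{eq:star}. For the Wasserstein-2 distance, \eqref{eq:slope} reads
\begin{equation}
\frac{\theta_\ell}{1+(1-\theta_\ell)\nu_1/\nu_2}=\sqrt{1-\frac{\theta_\ell}{2\nu_1\lambda_\ell}} .
\end{equation}
For the KL divergence, substituting $\theta=2\nu_1\gamma$ turns \eqref{eq:slope} into $A\gamma^2+B\gamma-C=0$, where
\[
A=4\lambda_\ell\nu_1^2(\nu_2-1),\qquad B=\nu_2+2\lambda_\ell\nu_1+4\lambda_\ell^2\nu_1^2,\qquad C=\lambda_\ell(\nu_2+2\lambda_\ell\nu_1).
\]
This polynomial is negative at $0$ and positive at $\lambda_\ell$, so $\gamma_\ell^*$ is the root at which it increases. Together with \eqref{eq:positive}, this gives
\begin{equation}
\gamma_\ell^*=\frac{-B+\sqrt{B^2+4AC}}{2A},\qquad
\hl_\ell^*=\frac{\lambda_\ell-\gamma_\ell^*}{4\nu_1^2\gamma_\ell^{*2}},
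\end{equation}
where the first expression is to be read as $C/B$ if $\nu_2=1$.

\subsection{Perceptually Perfect Reconstruction}

The value $P=0$ is not strictly feasible, but the same AM-GM bound applies. It gives \cite[Cor.~1]{Qian}; see also \cite{Serra}.

\begin{corollary}\label{cor:perfect}
For $0<D<2\sum_\ell\lambda_\ell$,
\begin{equation}\label{eq:perfect}
R(D,0)=\frac12\sum_\ell\log\frac{\lambda_\ell}{\gamma_\ell^*},\qquad
\gamma_\ell^*=\frac{2\lambda_\ell}{1+\sqrt{1+16\nu_1^2\lambda_\ell^2}},
\end{equation}
where $\nu_1>0$ is determined by $\sum_\ell D_\ell(\gamma_\ell^*,\lambda_\ell)=D$. For $D\ge2\sum_\ell\lambda_\ell$, we have $R(D,0)=0$.
\end{corollary}
\begin{IEEEproof}
Given in Appendix~\ref{app:perfect}.
\end{IEEEproof}

\section{Conclusions}

The RDP function of a Gaussian vector source follows from one scalar regression per component. The moments of the regression give the converse, and its slope certifies the optimal allocation. The perception metric enters the converse only through a lower bound in terms of the powers $\E[\hat Z_\ell^2]$ that is tight for independent zero-mean Gaussian components. This is why one proof serves for both metrics.

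\appendices

\section{Proofs of Theorems~\ref{thm:gaussian} and~\ref{thm:formula}}\label{app:formula}

\subsection{From a Reconstruction to an Allocation}

Since the distortion is finite, $\hat Z$ has finite second moments. Define
\[
\hl_\ell=\E[\hat Z_\ell^2],\qquad
\theta_\ell=\frac{\E[Z_\ell\hat Z_\ell]}{\hl_\ell},\qquad
N_\ell=Z_\ell-\theta_\ell\hat Z_\ell,\qquad
\gamma_\ell=\E[N_\ell^2]=\lambda_\ell-\theta_\ell^2\hl_\ell ,
\]
with $\theta_\ell=0$ if $\hl_\ell=0$.

\emph{Rate.} By \eqref{eq:maxent} applied to $N$,
\begin{equation}
I(Z;\hat Z)=h(Z)-h(N|\hat Z)\ge h(Z)-h(N)\ge\frac12\sum_\ell\log\frac{\lambda_\ell}{\gamma_\ell}.
\end{equation}
The left side is finite, so every $\gamma_\ell$ is positive and $a=(\gamma_\ell,\hl_\ell)_{\ell=1}^L$ is an allocation.

\emph{Distortion.} Since $|\theta_\ell|\hl_\ell=\sqrt{\hl_\ell(\lambda_\ell-\gamma_\ell)}$,
\begin{equation}
\E[(Z_\ell-\hat Z_\ell)^2]=\lambda_\ell-2\theta_\ell\hl_\ell+\hl_\ell\ge D_\ell(\gamma_\ell,\hl_\ell).
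\end{equation}

\emph{Perception.} By \eqref{eq:maxent} applied to $\hat Z$,
\begin{equation}\label{eq:klbound}
\KL(P_{\hat Z}\|P_Z)=-h(\hat Z)+\frac12\sum_\ell\Big(\log(2\pi\lambda_\ell)+\frac{\hl_\ell}{\lambda_\ell}\Big)
\ge\frac12\sum_\ell\Big(\frac{\hl_\ell}{\lambda_\ell}-1+\log\frac{\lambda_\ell}{\hl_\ell}\Big).
\end{equation}
By the Cauchy-Schwarz inequality, every coupling $(U,\hat U)$ of $P_Z$ and $P_{\hat Z}$ satisfies
\begin{equation}
\E\|U-\hat U\|^2=\sum_\ell\big(\lambda_\ell-2\E[U_\ell\hat U_\ell]+\hl_\ell\big)\ge\sum_\ell\Big(\sqrt{\lambda_\ell}-\sqrt{\hl_\ell}\Big)^2 .
\end{equation}
This proves \eqref{eq:three} for both metrics.

\subsection{From an Allocation to a Reconstruction}

Given $a$, take $V_\ell\sim\mathcal N(0,1)$ and $N_\ell\sim\mathcal N(0,\gamma_\ell)$, all independent, and set
\begin{equation}
Z_\ell=\sqrt{\lambda_\ell-\gamma_\ell}\,V_\ell+N_\ell,\qquad \hat Z_\ell=\sqrt{\hl_\ell}\,V_\ell .
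\end{equation}
The pair $(Z,\hat Z)$ is zero-mean Gaussian, and $Z$ has the required law. We have $I(Z;\hat Z)\le I(Z;V)=h(Z)-h(N)=r(a)$, and the distortion is $d(a)$ by the second form in \eqref{eq:Dl}. For the KL divergence, \eqref{eq:klbound} holds with equality. For the Wasserstein-2 distance, coupling $\hat Z$ with $(\sqrt{\lambda_\ell}\,V_\ell)_{\ell=1}^L$ costs $p(a)$. This proves Theorem~\ref{thm:gaussian}.

\subsection{Proof of Theorem~\ref{thm:formula}}

By Theorem~\ref{thm:gaussian}, $R(D,P)$ is the infimum of $r$ over the feasible allocations. There are none if $D=0$, because $D_\ell\ge\gamma_\ell>0$. If $D>0$, then $\hl_\ell=\lambda_\ell$ with small $\gamma_\ell$ is feasible; let $c$ be its rate. The feasible allocations of rate at most $c$ form a closed subset of the compact box $\lambda_\ell e^{-2c}\le\gamma_\ell\le\lambda_\ell$, $0\le\hl_\ell\le(\sqrt{\lambda_\ell}+\sqrt D)^2$. Hence the infimum is attained.

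\section{Proof of Theorem~\ref{thm:solution}}\label{app:solution}

\subsection{Minimum of the Lagrangian}

Fix $\nu_1,\nu_2>0$, let $\theta_\ell$ and $a^*$ be given by \eqref{eq:slope} and \eqref{eq:star}, and put $G=r+\nu_1d+\nu_2p$. For every allocation $a$, the AM-GM inequality gives
\begin{equation}\label{eq:amgm}
2\sqrt{\hl_\ell(\lambda_\ell-\gamma_\ell)}\le\theta_\ell\hl_\ell+\frac{\lambda_\ell-\gamma_\ell}{\theta_\ell},
\end{equation}
and therefore
\begin{equation}\label{eq:split}
G(a)\ge\sum_\ell\bigg\{\Big[\frac12\log\frac{\lambda_\ell}{\gamma_\ell}+\frac{\nu_1\gamma_\ell}{\theta_\ell}\Big]
+\Big[\nu_1(1-\theta_\ell)\hl_\ell+\nu_2P_\ell(\hl_\ell)\Big]
+\nu_1\lambda_\ell\Big(1-\frac1{\theta_\ell}\Big)\bigg\}.
\end{equation}
The first bracket is uniquely minimized at $\gamma_\ell=\theta_\ell/(2\nu_1)=\gamma_\ell^*$, and the second at $\hl_\ell=u_\ell(\theta_\ell)=\hl_\ell^*$. At these values \eqref{eq:amgm} is an equality, by \eqref{eq:positive}. Thus
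\begin{equation}\label{eq:unique}
G(a)>G(a^*)\qquad\text{for every allocation }a\ne a^*.
\end{equation}
If \eqref{eq:tight} holds, then $a^*$ is the unique minimizer in \eqref{eq:program}, because every other feasible $a$ satisfies
\begin{equation}\label{eq:sufficient}
r(a)\ge G(a)-\nu_1D-\nu_2P>G(a^*)-\nu_1D-\nu_2P=r(a^*).
\end{equation}

\subsection{Both Constraints Are Active}

It remains to find $\nu_1,\nu_2>0$ that satisfy \eqref{eq:tight}. Here $P<\infty$. The functions $r$ and $p$ are convex, and so is $d$, because the geometric mean is concave. By strict feasibility, Proposition~\ref{prop:lagrange} provides $\nu_1,\nu_2\ge0$ such that
\begin{equation}\label{eq:support}
r(a)+\nu_1\big(d(a)-D\big)+\nu_2\big(p(a)-P\big)\ge R(D,P)
\end{equation}
for all allocations with $p(a)<\infty$. If a multiplier were zero, \eqref{eq:support} would show that deleting its constraint does not lower the minimum. (If $\nu_2=0$, the inequality without its perception term extends by continuity to allocations with some $\hl_\ell=0$.) Hence $\nu_1,\nu_2>0$.

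Now let $a$ be a minimizer in \eqref{eq:program}. It is feasible and $r(a)=R(D,P)$, so \eqref{eq:support} forces $d(a)=D$ and $p(a)=P$. Then $a$ attains equality in \eqref{eq:support} and so minimizes $G$. By \eqref{eq:unique}, $a=a^*$.

\subsection{One of the Constraints Is Inactive}

Without the distortion constraint the minimum is $0$, attained at $\gamma_\ell=\hl_\ell=\lambda_\ell$. So this constraint is inactive exactly when $R(D,P)=0$. The minimizers are then the feasible allocations with all $\gamma_\ell=\lambda_\ell$, for which $D_\ell=\lambda_\ell+\hl_\ell$. This is case 3.

In case 2, $R(D,P)>0$, and any minimizer remains one when the perception constraint is deleted. By \eqref{eq:Dl}, $D_\ell\ge\gamma_\ell$, with equality exactly when $\hl_\ell=\lambda_\ell-\gamma_\ell$. The $\gamma_\ell$ therefore minimize the rate subject to $\sum_\ell\gamma_\ell\le D$. As this minimum is positive, $D<\sum_\ell\lambda_\ell$, and Theorem~\ref{thm:classical} gives $\gamma_\ell=\min\{w,\lambda_\ell\}$. These values sum to $D$, which forces $D_\ell=\gamma_\ell$ and hence $\hl_\ell=\lambda_\ell-\gamma_\ell$.

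\section{Proof of Corollary~\ref{cor:perfect}}\label{app:perfect}

The constraint $p(a)\le0$ means that $\hl_\ell=\lambda_\ell$ for all $\ell$. If $D\ge2\sum_\ell\lambda_\ell$, then $\gamma_\ell=\lambda_\ell$ is feasible and the rate is zero. Otherwise, replace $u_\ell(\theta)$ by the constant $\lambda_\ell$ in \eqref{eq:slope} and \eqref{eq:star}. This gives $4\nu_1^2\lambda_\ell\gamma_\ell^{*2}+\gamma_\ell^*=\lambda_\ell$, whose positive root is the one in \eqref{eq:perfect}. As $\nu_1$ runs over $(0,\infty)$, $d(a^*)$ decreases strictly and continuously from $2\sum_\ell\lambda_\ell$ to $0$, so exactly one $\nu_1$ gives $d(a^*)=D$. On allocations with $p(a)=0$ the second bracket in \eqref{eq:split} is constant. Hence \eqref{eq:unique} and \eqref{eq:sufficient} hold among these allocations, and $a^*$ is the minimizer in \eqref{eq:program}.

\end{document}
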